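# Conjugacy of Fleming–Viot and Dawson–Watanabe signals from the memorylessness of the geometric law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papaspiliopoulos, Ruggiero and Spanò proved that the Fleming–Viot and Dawson–Watanabe transition functions send a posterior Dirichlet process, or a posterior gamma random measure, to an explicit finite mixture of laws of the same kind. We give a short proof of both statements directly from the transition functions. Both follow from one observation: a geometric random variable that is not zero is one plus a copy of itself. The proof uses no diffusion generator, signal duality, reversibility or projection onto partitions.

## 1. The theorem

### Notation

Let $\mathcal Y$ be a Polish space. For a finite nonzero measure $\gamma$ on $\mathcal Y$, write $|\gamma|=\gamma(\mathcal Y)$. Let $\Gamma^b_\gamma$ be the law of the gamma random measure $Z$: its masses on disjoint sets are independent, and $Z(A)$ is gamma distributed with shape $\gamma(A)$ and rate $b$. Let $\Pi_\gamma$ be the law of the Dirichlet process $Z/|Z|$. We write
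$$(a)_n=a(a+1)\cdots(a+n-1),\qquad k_{[j]}=k(k-1)\cdots(k-j+1).$$

Fix a finite measure $\alpha$ with $\theta=|\alpha|>0$, and fix $\beta>0$. Consider the death chain that jumps from $k$ to $k-1$ at rate
$$\lambda_k=k(\theta+k-1)/2.$$
Let $q_{m,j}(t)$ be its transition probabilities. Let $d_k(t)$ be the probability that it is in state $k$ at time $t>0$ when started from infinity.

The two signals are specified, as in [PRS], by the transition functions of Ethier and Griffiths [EG1, EG2]. The **Fleming–Viot** transition function is
$$P^{\rm FV}_t=\sum_{k\ge0}d_k(t)\,Q_k,\qquad Q_k(x,\cdot)=\int_{\mathcal Y^k}\Pi_{\alpha+\delta_{v_1}+\dots+\delta_{v_k}}(\cdot)\;x(dv_1)\cdots x(dv_k). \tag{1}$$
The **Dawson–Watanabe** transition function is
$$P^{\rm DW}_t(z,\cdot)=\mathbb E\,\Gamma^{\beta+c_t}_{\alpha+N}(\cdot),\qquad c_t=\frac{\beta}{e^{\beta t/2}-1}, \tag{2}$$
where $N$ is a Poisson process with intensity $c_tz$. For a law $\nu$ and a kernel $P$, write $\nu P=\int\nu(dx)P(x,\cdot)$.

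Fix points $y_1,\dots,y_m\in\mathcal Y$, with ties allowed. For $I\subseteq[m]=\{1,\dots,m\}$, put
$$\alpha_I=\alpha+\sum_{i\in I}\delta_{y_i}.$$

**Theorem** ([PRS, Theorems 3.2 and 3.5]). *Let $t>0$.*

*(a) For the Fleming–Viot signal,*
$$\Pi_{\alpha_{[m]}}P_t^{\rm FV}=\sum_{I\subseteq[m]}\frac{q_{m,|I|}(t)}{\binom m{|I|}}\;\Pi_{\alpha_I},$$
*where*
$$q_{m,j}(t)=\Big(\prod_{i=j+1}^m\lambda_i\Big)\sum_{k=j}^m\frac{e^{-\lambda_kt}}{\prod_{j\le i\le m,\ i\ne k}(\lambda_i-\lambda_k)}. \tag{3}$$

*(b) For the Dawson–Watanabe signal and every $s\ge0$,*
$$\Gamma^{\beta+s}_{\alpha_{[m]}}P_t^{\rm DW}=\sum_{I\subseteq[m]}p^{|I|}(1-p)^{m-|I|}\;\Gamma^{\beta+sp}_{\alpha_I},\qquad p=\frac{\beta}{(\beta+s)e^{\beta t/2}-s}.$$

In [PRS] the components are indexed by multiplicities. Suppose the distinct values among the $y_i$ have multiplicities $\mathbf m=(m_1,\dots,m_K)$. Then exactly $\prod_r\binom{m_r}{n_r}$ subsets $I$ have multiplicities $\mathbf n\le\mathbf m$. Collecting equal terms gives the weights of [PRS],
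$$q_{m,|\mathbf n|}(t)\,\frac{\prod_r\binom{m_r}{n_r}}{\binom m{|\mathbf n|}}\qquad\text{and}\qquad \mathrm{Bin}(|\mathbf n|;m,p)\,\frac{\prod_r\binom{m_r}{n_r}}{\binom m{|\mathbf n|}},$$
and $sp$ is their $S_t$.

We use the numbering of the arXiv version of [PRS]. Theorem 3.5 there prints $m-|\mathbf n|$ as the argument of the binomial. This is a misprint, as $t\downarrow0$ shows. Lemma 4.3 and Proposition 4.5 there agree with the form above.

## 2. Previous work and what is new

Chaleyat-Maurel and Genon-Catalot obtained one-dimensional cases by explicit calculation [CG1, CG2]. Papaspiliopoulos and Ruggiero [PR] treated the Wright–Fisher and Cox–Ingersoll–Ross (CIR) diffusions by duality. The proof of the theorem in [PRS] builds on [PR] and has five stages:

1. Project the signal onto a finite partition, obtaining a Wright–Fisher or multivariate CIR diffusion.
2. For each of these diffusions, identify a dual process by a generator calculation.
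3. Use reversibility to turn duality into a propagation formula.
4. Compute the transition probabilities of the multitype duals. In the CIR case their rates are driven by a nonlinear differential equation.
5. Check that the weights are consistent under merging of cells, and return to measures.

This is the only proof of the measure-valued theorem that I know of. The later work on smoothing [ALR] also uses duality and projection, and the 2026 extension to subordinated Wright–Fisher signals [JS] uses duality.

The closest precursor of our argument is due to Walker, Hatjispyros and Nicoleris [WHN]. They study the Chapman–Kolmogorov equation for (1) by counting how many atoms of a posterior Dirichlet process are drawn again. The idea of tracking these atoms is theirs. They obtain the law of the count, our $h_j(k)$ below, through an identity for Stirling numbers. Its relation (11) to the death chain is also known: see [WHN, (3.2)] and [FFJ, Theorem 2.1], and [G, T] for the genealogical background. We reprove both facts and assume neither.

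**What is new is the proof.** The Lemma in Section 3.2 describes the whole remaining sample once the redrawn atoms are known. Part (b) follows from it by rescaling. Part (a) follows by conditioning on the sample size and checking one scalar recurrence. None of the five stages above is needed.

The proof also shows that the finite mixture already arises for each kernel $Q_k$ separately. The death chain affects only the weights.

## 3. Proof of the theorem

### 3.1 Static facts

We use the following classical facts, none of which involves time evolution.

* **Gamma algebra.** The sum of independent random measures with laws $\Gamma^b_\gamma$ and $\Gamma^b_{\gamma'}$ has law $\Gamma^b_{\gamma+\gamma'}$. If $Z\sim\Gamma^b_\gamma$, then $rZ\sim\Gamma_\gamma^{b/r}$ for $r>0$, and $|Z|$ is independent of $Z/|Z|$.
* **Dirichlet posterior** [F]. Given an i.i.d. sample $v_1,\dots,v_k$ from $X\sim\Pi_\gamma$, the law of $X$ is $\Pi_{\gamma+\sum_i\delta_{v_i}}$.
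* **Gamma posterior** [L]. Given a Poisson process $N$ with intensity $cZ$, where $Z\sim\Gamma^b_\gamma$, the law of $Z$ is $\Gamma^{b+c}_{\gamma+N}$.

Fix $b,c>0$ and put $p=c/(b+c)$. Let $N_\gamma$ denote a Poisson process with random intensity $cZ$, where $Z\sim\Gamma^b_\gamma$. Its size is a gamma mixture of Poisson variables, so it is negative binomial:
$$\mathbb P(|N_\gamma|=k)=\frac{(|\gamma|)_k}{k!}\,p^k(1-p)^{|\gamma|}. \tag{4}$$
This size is independent of $Z/|Z|$. Hence, given $|N_\gamma|=k$, the points of $N_\gamma$ are a sample of size $k$ from a random measure with law $\Pi_\gamma$.

Averaging a posterior over the data returns the prior. Therefore
$$\mathbb E\,\Gamma^{b+c}_{\gamma+N_\gamma}=\Gamma^b_\gamma,\qquad\qquad \mathbb E\big[\Pi_{\gamma+N_\gamma}\,\big|\,|N_\gamma|=k\big]=\Pi_\gamma . \tag{5}$$

### 3.2 The key lemma

In the theorem, we sample with parameter $\alpha_{[m]}$ but add the sample to $\alpha$. To apply (5), the two parameters must agree. Memorylessness makes them agree.

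**Lemma.** *For every nonnegative measurable function $F$ of a finite measure,*
$$\mathbb E\,F(\alpha+N_{\alpha_{[m]}})=\sum_{I\subseteq[m]}p^{|I|}(1-p)^{m-|I|}\;\mathbb E\,F(\alpha_I+N_{\alpha_I}). \tag{6}$$

*Proof.* By additivity of gamma measures and superposition of Poisson processes, for every $I\subseteq[m]$,
$$N_{\alpha_I}\overset d=N_\alpha+\sum_{i\in I}G_i\,\delta_{y_i}. \tag{7}$$
The terms are independent, and $\mathbb P(G_i=n)=(1-p)p^n$ by (4) with $\gamma=\delta_{y_i}$.

Now $G_i\overset d=\varepsilon_i(1+G_i)$, where the $\varepsilon_i$ are Bernoulli$(p)$ variables, independent of each other and of everything else. With $J=\{i:\varepsilon_i=1\}$, we get
$$\alpha+N_{\alpha_{[m]}}\overset d=\alpha+N_\alpha+\sum_{i\in J}(1+G_i)\delta_{y_i}=\alpha_J+\Big(N_\alpha+\sum_{i\in J}G_i\delta_{y_i}\Big).$$
Condition on $J=I$ and apply (7). ∎

### 3.3 Proof of (b)

Take $b=\beta+s$ and $c=c_t$. Then $p=c/(b+c)$ is the number in the theorem. Multiplying the random measures in the first identity of (5) by $(b+c)/(\beta+c)$ gives
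$$\mathbb E\,\Gamma^{\beta+c}_{\gamma+N_\gamma}=\Gamma_\gamma^{\,b(\beta+c)/(b+c)}=\Gamma^{\beta+sp}_\gamma .$$

Apply (6) with $F(\gamma)=\Gamma^{\beta+c}_\gamma(A)$, where $A$ is a measurable set of measures. By (2), the left side is $(\Gamma^{\beta+s}_{\alpha_{[m]}}P^{\rm DW}_t)(A)$. By the last display, the expectation indexed by $I$ on the right is $\Gamma^{\beta+sp}_{\alpha_I}(A)$. ∎

### 3.4 Proof of (a)

**The mixture.** Fix $k\ge0$ and any $b,c>0$. Apply (6) with
$$F(\gamma)=\mathbf 1\{|\gamma|=\theta+k\}\,\Pi_\gamma(A).$$
On the left, the indicator requires $|N_{\alpha_{[m]}}|=k$. In a term with $|I|=j$ on the right, it requires $|N_{\alpha_I}|=k-j$. Use (4) and the second identity of (5), and cancel the common factor $p^k(1-p)^{\theta+m}$. This gives
$$\frac{(\theta+m)_k}{k!}\;\Pi_{\alpha_{[m]}}Q_k=\sum_{j=0}^{\min(m,k)}\frac{(\theta+j)_{k-j}}{(k-j)!}\sum_{|I|=j}\Pi_{\alpha_I}.$$
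Since $(\theta+j)_{k-j}(\theta+k)_m=(\theta+j)_{m-j}(\theta+m)_k$, we can rewrite this as
$$\Pi_{\alpha_{[m]}}Q_k=\sum_{I\subseteq[m]}\frac{h_{|I|}(k)}{\binom m{|I|}}\,\Pi_{\alpha_I}, \tag{8}$$
where
$$h_j(k)=\binom mj(\theta+j)_{m-j}\,\frac{k_{[j]}}{(\theta+k)_m}. \tag{9}$$
Averaging (8) against $d_k(t)$ already shows that $\Pi_{\alpha_{[m]}}P^{\rm FV}_t$ is a finite mixture of the $\Pi_{\alpha_I}$.

**The weights.** Set $h_{m+1}=0$ and $h_j(-1)=0$. For $k\ge0$ and $0\le j\le m$, formula (9) gives
$$2\lambda_k\,h_j(k-1)=(k-j)(\theta+k+m-1)\,h_j(k),$$
$$2\lambda_{j+1}\,h_{j+1}(k)=(k-j)(m-j)\,h_j(k).$$
Subtracting, and using $(k-j)(\theta+k+j-1)=2(\lambda_k-\lambda_j)$, we obtain
$$\lambda_k\,[h_j(k-1)-h_j(k)]=\lambda_{j+1}h_{j+1}(k)-\lambda_jh_j(k). \tag{10}$$

Let $L_n$ be the rate matrix of the death chain on $\{0,\dots,n\}$. Let $H$ be the matrix with entries $H_{kj}=h_j(k)$ for $0\le k\le n$ and $0\le j\le m$. Then (10) says $L_nH=HL_m$, so $e^{tL_n}H=He^{tL_m}$. Row $n$ of this identity is
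$$\sum_{k=0}^n q_{n,k}(t)\,h_j(k)=\sum_{i=0}^m h_i(n)\,q_{i,j}(t).$$

Let $n\to\infty$. By (9), $h_i(n)\to\mathbf 1\{i=m\}$, and in particular each $h_j$ is bounded. The law $q_{n,\cdot}(t)$ converges to the probability law $d_\cdot(t)$, which is what starting from infinity means. Hence
$$\sum_{k\ge0}d_k(t)\,h_j(k)=q_{m,j}(t). \tag{11}$$
Equations (1), (8) and (11) give the mixture in (a).

**Two standard details.** For completeness, we verify the convergence just used and formula (3). Let $\tau_1,\tau_2,\dots$ be independent exponential variables with rates $\lambda_1,\lambda_2,\dots$. The chain started from $n\le\infty$ is
$$D^n_t=\min\Big\{k\ge0:\sum_{k<i\le n}\tau_i\le t\Big\}.$$
As $n\to\infty$, $D^n_t$ increases to $D^\infty_t$. This limit is almost surely finite because $\sum_{i\ge1}1/\lambda_i<\infty$, which proves the convergence.

The same holding times give, for $u>0$,
$$\int_0^\infty e^{-ut}q_{m,j}(t)\,dt=\frac1{u+\lambda_j}\prod_{i=j+1}^m\frac{\lambda_i}{u+\lambda_i}.$$
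The $\lambda_i$ are distinct, so partial fractions give (3). ∎

**Remark.** Identity (8) can be averaged against any law $(a_k)$ on the nonnegative integers. Thus every kernel $\sum_ka_kQ_k$ satisfies the mixture formula in (a), with $q_{m,j}(t)$ replaced by $\sum_ka_kh_j(k)$. This covers the discrete-time chains of [WHN, (2.3)] and the Fleming–Viot process run for an independent random time (compare [JS]). Also, $\alpha$ was allowed to have atoms. Taking $\mathcal Y$ finite therefore recovers the Wright–Fisher and CIR formulas that [PRS] use as inputs.

## 4. The filters

It remains to deduce the filtering statements [PRS, Propositions 3.3 and 3.6]. At each observation time we see an i.i.d. sample from the Fleming–Viot state, or a Poisson process whose intensity is the Dawson–Watanabe state. The update step is the classical one for mixtures [A, L]. We include it to make the weights explicit.

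**Corollary.** *Start the signal from $\Pi_\alpha$, respectively $\Gamma^\beta_\alpha$. Every predictive law and every filtering law is a finite mixture*
$$\sum_\gamma w_\gamma\Pi_\gamma,\qquad\text{respectively}\qquad\sum_\gamma w_\gamma\Gamma^b_\gamma\quad(b\ge\beta).$$
*Each $\gamma$ is $\alpha$ plus a finite sum of unit masses at points of the set $B$ of values observed so far.*

*Prediction applies the Theorem to each component. For the update, let $v_1,\dots,v_n$ be the new observations, and let $r_y$ of them equal $y\in B$. Then $\gamma$ is replaced by $\gamma+\sum_i\delta_{v_i}$, and $b$ by $b+1$. The new weights are proportional to*
$$\frac{w_\gamma}{(|\gamma|)_n}\prod_{y\in B}(\gamma\{y\})_{r_y},\qquad\text{respectively}\qquad w_\gamma\Big(\frac b{b+1}\Big)^{|\gamma|}\prod_{y\in B}(\gamma\{y\})_{r_y}. \tag{12}$$

*Proof.* Prediction is linear, so by the Theorem it preserves these families. In an update, each component changes as stated in Section 3.1. By Bayes' rule, its weight is multiplied by its likelihood, up to normalisation.

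Under $\Pi_\gamma$, successive use of the Dirichlet posterior shows that the sample has the Pólya urn law
$$\frac1{(|\gamma|)_n}\prod_{i=1}^n\Big(\gamma+\sum_{l<i}\delta_{v_l}\Big)(dv_i).$$
Off $B$, the $i$th factor does not depend on $\gamma$. Take as reference kernel this common restriction plus counting measure on $B$. The density of the $i$th factor is then $1$ off $B$, and $\gamma\{y\}+\#\{l<i:v_l=y\}$ at $y\in B$. Multiplying these densities gives the first formula in (12).

For Poisson data, list the points in uniformly random order. Given $n$, they have the same urn law. Multiplying by the probability (4) of observing $n$ points, with $c=1$, gives the second formula. Induction over the observation times completes the proof. ∎

The arXiv version of [PRS] states the same update weights for both models. The Poisson model needs the extra factor from (4), because the number of observed points carries information about $|\gamma|$. This does not affect the propagation theorem or the closure of the families.
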